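# The Gardner transition of the $p$-spin Ising spin glass in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine rigorously the equilibrium phases of the infinite-range Ising spin glass with $p$-spin interactions in a magnetic field $h$, for large but finite $p$, at all temperatures and for all $h^2\le(1-\varepsilon)p\ln p$. There are exactly two transitions. The first is a discontinuous transition from the replica symmetric to the one-step replica symmetry breaking phase. The second leads to full replica symmetry breaking, where the overlaps form one isolated point and one interval. We obtain a formula for the second transition temperature with vanishing relative error, and the limiting form of both lines for fields of order $\sqrt{p\ln p}$.

**Short title:** Gardner transition in a field

## 1 Introduction

The Ising spin glass with $p$-spin interactions is defined by

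$$
\mathcal H_p(\mathbf S)=-\sum_{i_1<\dots<i_p}J_{i_1\dots i_p}S_{i_1}\cdots S_{i_p}-h\sum_iS_i ,\tag{1}
$$

where $S_1,\dots,S_N=\pm1$ and the couplings are independent centered Gaussians of variance $p!/(2N^{p-1})$. The limit $p\to\infty$ is the random energy model, which freezes at a single temperature [1, 2]. For finite $p\ge3$ and $h=0$, Gardner [3] predicted two transitions: from the replica symmetric (RS) phase to one-step replica symmetry breaking (1 RSB), and then to full replica symmetry breaking.

De Oliveira and Fontanari [4] studied $h>0$ with the replica method. They found that the first transition is discontinuous up to a tricritical field, which grows like $\sqrt{p\ln p}$. They expected, but did not show, that the 1 RSB solution is exact below the transition line and later gives way to a continuous order parameter. Gillin, Nishimori and Sherrington [5] computed the instability line of that solution, also with replicas.

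These questions can be posed rigorously. The free energy is the minimum of the Parisi functional [6, 7], and the minimizer is a unique probability measure $\mu$ on the overlaps [8]. Talagrand [9] confirmed the 1 RSB picture for large $p$ down to exponentially small temperatures, in zero field and, with a perturbation of the Hamiltonian, in small fields. Zhou [10] established both transitions for every $p\ge3$ at $h=0$. Lopatto [11, 12] proved that the support of $\mu$ is connected for $p=2$, in any field. To our knowledge, the sequence of phases has not been established for any $p\ge3$ and $h>0$.

Here we establish it for large $p$, up to fields of the order of the tricritical one. Write $\lambda(q)=pq^{p-1}/2$, let $Z$ be a standard Gaussian variable, and let $\varphi_t$ be the centered Gaussian density of variance $t$.

**Theorem.** *Fix $\varepsilon\in(0,1)$. There are $p_0$ and $c>0$ such that, for $p\ge p_0$ and $0\le h\le\sqrt{(1-\varepsilon)p\ln p}$, there exist $0<T_G<T_c$ with the following properties.*

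*(i) The support of $\mu$ is a point $\{q_0\}$ for $T\ge T_c$, two points $\{q_0,q_1\}$ for $T_G\le T<T_c$, and $\{q_0\}\cup[q_1,q_2]$ with $q_0<q_1<q_2<1$ for $T<T_G$.*

*(ii) Let $\beta_c=1/T_c$ and $q_c=q_0(T_c)$. The RS entropy at $T_c$ is $O(p^{-1-c})$. Uniformly in $T<T_c$,*

$$
q_0^{p-1}\le1-\tfrac\varepsilon2,\qquad q_1^{p-1}\ge1-p^{-c},\qquad q_0=q_c+O(p^{-1-c}),\qquad \mu(\{q_0\})=\frac T{T_c}\,[1+O(p^{-c})].
$$

*(iii) With $x_c=\beta_c(h+\sqrt{\lambda(q_c)}Z)$ and $\Delta_c=\beta_c^2(p/2-\lambda(q_c))$,*

$$
T_G=[1+O(p^{-c})]\,\frac{p^2\beta_c}3\,e^{-\Delta_c/2}\,\mathbb E\big[\varphi_{\Delta_c}(x_c)\operatorname{sech}x_c\big].\tag{2}
$$

Thus the 1 RSB free energy of [4] is exact for $T_G\le T<T_c$ and fails below $T_G$. No phase with two or more discrete steps occurs.

In Sec. 2 we recall the Parisi formulation and determine the possible shapes of the support. In Sec. 3 we show that each transition occurs once, derive Eq. (2), and evaluate both lines for fixed $h$ and for $h$ of order $\sqrt{p\ln p}$. Section 4 contains concluding remarks.

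## 2 The Parisi formulation

Put $L=\beta^2p/2$ and $H=\beta h$. We use $t=\beta^2\lambda(q)\in[0,L]$ as a time variable, so that $q(t)=(t/L)^{1/(p-1)}$, and we regard $\mu$ as a measure on times, with distribution function $\alpha(t)$. Let

$$
\Phi_t=-\tfrac12(\Phi_{xx}+\alpha\Phi_x^2),\qquad \Phi(L,x)=\ln2\cosh x .
$$

The free-energy density is given by

$$
-\beta f=\min_\mu\mathcal P,\qquad \mathcal P=\Phi(0,H)-\frac12\int_0^L\alpha q\,dt .
$$

Write $B=\Phi_x$ and $C=\Phi_{xx}$. Let $X$ solve $dX=\alpha B\,dt+dW$ with $X_0=H$, and let $\rho_t$ be its density. Define

$$
\Gamma(t)=\mathbb E B(t,X_t)^2,\qquad Y=1-\Gamma,\qquad R=\frac{\Gamma'}{q'},\qquad G(t)=\int_0^t(q-\Gamma).
$$

Note that $R$ is a constant multiple of $t^\theta\Gamma'$, where $\theta=(p-2)/(p-1)$, and that

$$
q'=\frac{q}{(p-1)t},\qquad \frac{1-t/L}{p-1}\le1-q\le\frac{\ln(L/t)}{p-1},\qquad\int_0^L(1-q)\,dt=\frac Lp .\tag{3}
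$$

Throughout, $p$ is large, $h$ is as in the theorem, and $\eta=\varepsilon/20$. The positive constants $c,K$, and those implied by $\lesssim$ and $\asymp$, depend only on $\varepsilon$ and may change from line to line. We write $\varphi=\varphi_1$ and $\Psi(\zeta)=\int_\zeta^\infty\varphi$.

We use the following known facts.

**Optimality** [13, 14]. The first variation of $\mathcal P$ is $\frac12\int(\Gamma-q)\,\delta\alpha\,dt$, and the support of $\mu$ is contained in the set of global minima of $G$. We call these minima *contacts*. The point $L$ is not a contact, and every contact satisfies

$$
\Gamma=q,\qquad R\le1 .
$$

The inequality is the replicon stability condition. By uniqueness, $\mu$ is weakly continuous in $\beta$, and $\Gamma,\Gamma'$ are jointly continuous in $\beta$ and $q$ [15].

**Derivatives** [12, Sec. 2; 15]. We have

$$
\Gamma'=\mathbb EC^2,\qquad\Gamma''=\mathbb E[C_x^2-2\alpha C^3],\qquad\Gamma'''=\mathbb E[C_{xx}^2-12\alpha CC_x^2+6\alpha^2C^4],\tag{4}
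$$

the last on intervals where $\alpha$ is constant.

**Shape of $C$** [11, Sec. 3; 12, Sec. 3]. Set $z=-C_x/2C$, $j=z_x-\alpha C$, $\ell(t)=C(t,0)$ and $\nu^2=z_x(t,0)$. For every nondecreasing $\alpha$ with values in $[0,1]$, and for $x\ge0$,

$$
j\ge0,\qquad z_x\le\nu^2,\qquad \nu\tanh\nu x\le z\le\nu^2x .\tag{5}
$$

Since $\int_0^\infty C\,dx=1$, Eq. (5) gives

$$
\ell e^{-\nu^2x^2}\le C\le\ell\operatorname{sech}^2\nu x,\qquad B\ge\tanh\nu x,\qquad z\ge\alpha B,\qquad \max\Big(\alpha,\tfrac{\sqrt\pi}2\ell\Big)\le\nu\le\ell .\tag{6}
$$

The equation for $\Phi$ yields $\ell'=\ell(\nu^2-\alpha\ell)\ge0$, with $\ell(L)=1$. Hence $\ell'\le\ell^3$, and $\ell'\ge\ell^3/2$ whenever $\ell\ge4\alpha$. Integrating,

$$
(1+2L)^{-1/2}\le\ell\le1,\qquad \ell(t)\le\max\big(4m,(t'-t)^{-1/2}\big)\quad\text{if }\alpha\le m\text{ on }[t,t').\tag{7}
$$

Finally, restricting $\mathbb EC^2$ to $0\le x\le1/\ell$ gives

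$$
\Gamma'(t)\gtrsim\ell\,\varphi_t(M)\quad\text{if } \ell^2t\gtrsim1,\ M\ge0,\text{ and }\rho_t(x)\gtrsim\varphi_t(x-M)\text{ for }x\ge0.\tag{8}
$$

### 2.1 Replica symmetric solution

At inverse temperature $\gamma$, put $x=\gamma(h+\sqrt{\lambda(q)}Z)$. The RS equation is $Q=0$ and the RS entropy is $\Sigma$, where

$$
Q(\gamma,q)=q-\mathbb E\tanh^2x,\qquad\Sigma(\gamma,q)=\mathbb E\,s(x)-\tfrac14\gamma^2w(q),
$$

$$
s(x)=\ln2\cosh x-x\tanh x,\qquad w(q)=2\int_q^1(1-r)\lambda'(r)\,dr .
$$

Let $\Lambda=\gamma^2\lambda'(q)$, $R_0=\Lambda\,\mathbb E\operatorname{sech}^4x$ and $U_k=\mathbb E[x^k\tanh^{2-k}x\operatorname{sech}^2x]$. At a solution of $Q=0$, Gaussian differentiation gives

$$
\gamma Q_\gamma=-2U_1,\quad Q_q=1-R_0+2\Lambda U_0,\quad\gamma\Sigma_\gamma=-U_2-\tfrac12\gamma^2w,\quad\Sigma_q=\Lambda U_1 .
$$

Since $U_1^2\le U_0U_2$, we obtain

$$
\gamma\,(Q_\gamma\Sigma_q-Q_q\Sigma_\gamma)\ge\tfrac12\gamma^2w\,Q_q\qquad\text{if }R_0\le1.\tag{9}
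$$

Let $t_0$ be the lowest point of the support of $\mu$.

**Lemma 1.** *If $L\le\sqrt{\ln p}$, then $t_0$ is the only contact, so $\mu$ is RS. At every temperature, $t_0\le(1-10\eta)L$.*

*Proof.* Let $L\le\sqrt{\ln p}$, so that $H\le\sqrt2(\ln p)^{3/4}$. Since $|X_L|\le H+L+|W_L|$, we have $Y(t)\ge\mathbb E\operatorname{sech}^2X_L\ge p^{-1/2}$. All contacts therefore have $q\le1-p^{-1/2}$. On that range $R\le(p-1)Lq^{p-2}<1$, so $q-\Gamma$ vanishes at most once. Both claims follow.

Now let $L\ge\sqrt{\ln p}$ and suppose $t_0>(1-\varepsilon/2)L$. The variable $X_{t_0}$ is Gaussian with mean $H$ and variance $t_0$, and $H^2/2t_0\le(1-\varepsilon/2)\ln p$. Equations (7) and (8) give $\Gamma'(t_0)\gtrsim p^{-1+\varepsilon/2}/L$. This contradicts $\Gamma'(t_0)\le q'(t_0)\lesssim1/(pL)$. ∎

### 2.2 Replica symmetry broken solution

Let $m=\mu(\{t_0\})$. When $m>0$, define

$$
D=m^2L,\quad t_*=\frac Hm-t_0,\quad Y_*=e^{-2m^2t_*},\quad M(t)=m(t+t_*),\quad\zeta(t)=\frac{m(t-t_*)}{\sqrt t}.
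$$

Roughly speaking, $Y$ stays of order $Y_*$ until time $t_*$ and then drops quickly. This is what separates $t_0$ from the rest of the support.

**Proposition 2.** *Let $L\ge\sqrt{\ln p}$. Then $m>0$, $t_*\ge0$, $D\lesssim p$ and $R(t_0)\le1-c$. Also, $m^2t_0<1/100$ or $t_*\ge(1+\eta/32)t_0$. If there are other contacts and $b$ is the smallest of them, then*

$$
D\gtrsim\ln p,\qquad t_*\le(1-\tfrac52\eta)L,\qquad Y_*\lesssim\frac Dp,\qquad1-\frac bL\lesssim e^{-cD},
$$

$$
Y_*\varphi(\zeta(t))\lesssim e^{-cD}/p\qquad(t\ge b).\tag{10}
$$

*Proof.* We argue by continuation in $\beta$. In Steps 1–4 we assume:

> **(H)** $D\ge\sqrt{\ln p}$; the support does not meet $(t_0,(1-\eta)L)$; and either $m=1$ or $t_*\le(1-2\eta)L$.

Let $t_1$ be the next point of the support, with $t_1=L$ if $m=1$. By Eqs. (6) and (7), for any fixed $\delta>0$ we have $m\le\ell\le4m$ on $[t_0,t_1-\delta L]$.

*Step 1: $t_*\ge0$.* Suppose $H<mt_0$. If $m^2t_0\ge1$, then Eq. (8) gives $\Gamma'(t_0)\gtrsim m\varphi_{t_0}(H)$. Also, $1-B^2\le4e^{-2m|x|}$ gives $Y(t_0)\lesssim\varphi_{t_0}(H)/m$. Therefore

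$$
1/p\lesssim Y(t_0)\lesssim q'(t_0)/m^2\lesssim1/(pm^2t_0).
$$

So $m^2t_0\lesssim1$ in every case, and $\mathbb EX_{t_0}^2\lesssim t_0\lesssim m^{-2}$. Equation (6) now gives $\Gamma'(t_0)\gtrsim m^2$ and $\Gamma(t_0)\lesssim m^2t_0$. Hence $R(t_0)=(p-1)t_0\Gamma'/\Gamma\gtrsim p$, which is impossible.

*Step 2: Gaussian estimates.* For $t_0<t\le t_1$ the function $u=e^{m\Phi}$ solves the backward heat equation, and

$$
\rho_t(x)=\int\varphi_{t-t_0}(x-y)\,\frac{u(t,x)}{u(t_0,y)}\,\varphi_{t_0}(y-H)\,dy .\tag{11}
$$

Let $\bar X$ start from $X_{t_0}$ at time $t_0$ and have drift $m\tanh mx$. Its density $\bar\rho_t$ is given by Eq. (11) with $u$ replaced by $e^{-m^2t/2}\cosh mx$.

By Eq. (6), $\cosh mx\le u(t,x)/u(t,0)\le2\cosh mx$. Writing $u(t_0,\cdot)$ as the heat convolution of $u(t,\cdot)$, we get $\rho_t\ge\bar\rho_t/2$ for $t\le t_1$. Moreover, the outward drift of $X$ is at least that of $\bar X$, so $|X_t|$ stochastically dominates $|\bar X_t|$ for all $t\ge t_0$.

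In the formula for $\bar\rho_t$, use $e^{-my}\mathbf 1_{y\ge0}\le\operatorname{sech}my\le2e^{-my}$. For $x\ge0$ this gives

$$
\tfrac14\varphi_t(x-M)\le\bar\rho_t(x)\le2\varphi_t(x-M),\qquad \bar\rho_t(-x)\le\bar\rho_t(x).
$$

For the lower bound, the Gaussian law of $y$ given $x$ has mean at least $m(t-t_0)t_*/t\ge0$.

We combine these bounds with Eqs. (6) and (8) and the identity

$$
e^{-2mx}\varphi_t(x-M)=Y_*\varphi_t(x+\zeta\sqrt t).
$$

For $t\ge t_0$ we obtain

$$
Y\lesssim Y_*\Psi(\zeta),\tag{12}
$$

$$
\Gamma'\lesssim\ell\,Y_*\varphi(\zeta)/\sqrt t\qquad\text{if }t\ge t_*,\tag{13}
$$

$$
\Gamma'\gtrsim m\,Y_*\varphi(\zeta)/\sqrt t\qquad\text{if }t\le t_1,\ m^2t\ge1/100,\tag{14}
$$

$$
\Gamma'\lesssim m^2Y_*^{1+c}\qquad\text{if }t\le(1-\delta)t_*,\ t\le t_1-\delta L,\tag{15}
$$

$$
Y\gtrsim Y_*\qquad\text{if }t\le\min(t_*+m^{-2},L).\tag{16}
$$

For Eq. (13), use $C^2\le4\ell e^{-2m|x|}C$ and $\int C\,dx=2$. For Eq. (15), whose constants depend on $\delta$, use $C^2\lesssim m^2e^{-(2+\delta)m|x|}$ and the Gaussian Laplace transform.

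For Eq. (16) with $m<1$, put $t'=t_*+m^{-2}$ and integrate Eq. (14) over $[t',t'+\sqrt{t'}/m]$. There $0\le\zeta\le2$, and the interval ends before $t_1$ by (H). If $m=1$, then $1-B^2=\operatorname{sech}^2x$, and Eq. (12) holds in both directions.

Now $G(L)\ge G(t_0)$ says that $\int_{t_0}^LY\ge\int_{t_0}^L(1-q)\gtrsim L/p$. Since $\int_0^\infty\Psi(\zeta)\,dt=t_*+1/(2m^2)$, Eq. (12) gives

$$
D\lesssim pY_*(1+m^2t_*)\lesssim p.\tag{17}
$$

*Step 3: contacts above $(1-2\eta)L$.* Suppose there is such a contact, and let $b$ be the smallest. Then $b\le t_1$ and $\tau=b-t_0\asymp L$.

From $R(b)\le1$ and Eq. (14) we get $M(b)^2\ge2b(\ln p-K)$. Since $M(b)=H+m\tau$ and $H^2\le2(1-\varepsilon)L\ln p$, it follows that $D\gtrsim\ln p$.

The equality $G(b)=G(t_0)$, together with the convexity of $1-q$, gives

$$
\int_{t_0}^bY=\int_{t_0}^b(1-q)\le\min\Big\{\frac Lp,\ \frac\tau2[Y(t_0)+Y(b)]\Big\}.\tag{18}
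$$

As $Y$ is decreasing,

$$
Y(t_0+\tau/2)\lesssim\frac1p,\qquad Y(t_0)-Y(t_0+2\tau/3)\ge\frac{q(b)-q(t_0)}4\gtrsim\frac1p .\tag{19}
$$

Suppose $t_*>t_0+3\tau/4$. Then $D\lesssim\ln(1/Y_*)$, and $Y_*\lesssim1/p$ by Eqs. (16) and (19). Equation (15) bounds the difference in Eq. (19) by $KDY_*^{1+c}=o(1/p)$, a contradiction. Hence

$$
t_*\le t_0+3\tau/4\le(1-\tfrac52\eta)L .
$$

Integrate Eq. (14) over $[b-\tau/4,b-\tau/8]$, where $\zeta$ is nonnegative and increasing. With Eq. (19) this gives $Y_*\varphi(\zeta(b-\tau/8))\lesssim1/p$. Since $\zeta'\ge m/(2\sqrt t)$, the function $\zeta$ gains at least $c\sqrt D$ between $b-\tau/8$ and $b$. This proves Eq. (10). Equations (3) and (12) then give $1-b/L\le(p-1)Y(b)\lesssim e^{-cD}$.

*Step 4: contacts below $(1-2\eta)L$.* On $[0,t_0)$ we have $\alpha=0$, so $R$ is strictly increasing and there is no contact. Let $b\in[t_0,(1-2\eta)L]$ be a contact. We show that $b=t_0$ and $R(t_0)\le1-c$.

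Suppose first that $m^2b<1/100$. Equation (4) gives $\Gamma''\ge-8m^2\Gamma'$, so $tR'/R\ge1/2$ on $(0,2b]$. Thus $R<1$ before $b$, which forces $b=t_0$. If $t_0=0$, then $R(t_0)=0$. Otherwise $R(t)\ge R(t_0)\sqrt{t/t_0}$ on $[t_0,2t_0]$, and

$$
0\le G(2t_0)-G(t_0)=\int_{t_0}^{2t_0}(2t_0-t)(1-R)\,q'\,dt
$$

gives $R(t_0)\le1-c$.

Suppose now that $m^2b\ge1/100$, and put $\delta=\eta/32$. We claim that $t_*>(1+\delta)b$. If not, then $M(b)\le3mb$, so $R(b)\le1$ and Eq. (14) imply $m\sqrt b\gtrsim\sqrt{\ln p}$. Integrate Eq. (14) over $[(1+\delta)b,(1+2\delta)b]$ and compare with Eq. (12), using $\Psi\lesssim\varphi$ on $[0,\infty)$. This gives

$$
Y((1+2\delta)b)\lesssim Y(b)/\sqrt{\ln p}.
$$

The mean of $Y$ over $[b,(1+\eta/4)b]$ is then at most $[\frac14+o(1)]Y(b)$. On the same interval $1-q\ge\frac78Y(b)$, by Eq. (3). Hence $G((1+\eta/4)b)<G(b)$, which is impossible. The claim follows.

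Equations (3), (16) and (17) now give

$$
Y_*\lesssim1-q(b)\le\frac{\ln(100D)}{p-1}\lesssim\frac{\ln p}p .
$$

By Eq. (15), on $[t_0,b]$ we have

$$
R\lesssim p\,m^2b\,Y_*^{1+c}\lesssim p\,Y_*^{1+c}\ln(1/Y_*)=o(1).
$$

Again $b=t_0$ and $R(t_0)\le1-c$.

In both cases $[t_0,t_*+m^{-2}]$ has length at least $m^{-2}/2$. If a second contact exists, Eqs. (16) and (18) therefore give $Y_*\lesssim D/p$.

*Step 5: continuation.* By Lemma 1, (H) holds at $L=\sqrt{\ln p}$. It is preserved under limits in $\beta$, because $t_0\le(1-10\eta)L$ keeps the lowest atom apart from the rest of the support.

Suppose (H) holds at $\beta$. The contacts at a nearby $\beta'>\beta$ are close to contacts at $\beta$. Since $R(t_0)<1$, at most one of them is near $t_0$.

If $t_0$ is the only contact at $\beta$, then $m=1$ at $\beta'$ and (H) holds there. Otherwise Step 3 gives the conditions of (H) with a strict margin, and they persist by continuity. So (H) holds at all lower temperatures. ∎

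### 2.3 Absence of further gaps

To exclude gaps above $t_1$ we follow the strategy of [11]: a gap forces an interior maximum of $R$, and a lower bound on $\Gamma'''$ forbids it.

We need two more results of [11, Secs. 4 and 5], which hold for $H=0$ and do not use the optimality of $\alpha$. Let $\alpha$ be constant and positive near $t$, and let $\rho^0$ be the density of $X_t$ when $H=0$. Set

$$
v=-\partial_x\ln(\rho^0e^{-\alpha\Phi}),\qquad\psi=4z^2-2\alpha C,\qquad e=z^2+\alpha C .
$$

Let $\langle\cdot\rangle$ be the average over $x\ge0$ with probability density $\omega\propto\rho^0C^2$.

First, $v_x\ge1/t$ and $v_{xx}\le0$ for $x\ge0$. Second, $\Gamma''/\Gamma'=\langle\psi\rangle$, and

$$
\frac d{dt}\langle\psi\rangle\ge\langle j\rangle\langle\psi\rangle+\frac12\operatorname{Cov}\big(\psi,\ (v+z-\alpha B)^2-v_x+e\big).
$$

This is the covariance identity of [11], with its other, nonnegative, covariance dropped. Both $\psi$ and $(v+z-\alpha B)^2-v_x$ are nondecreasing on $x\ge0$. Hence, for $H=0$,

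$$
\Gamma'''/\Gamma'\ge\langle j\rangle\langle\psi\rangle+\tfrac12\operatorname{Cov}(\psi,e).\tag{20}
$$

We make this bound quantitative and extend it to $H>0$.

**Lemma 3.** *There is an absolute constant $\kappa_0\in(0,1/2)$ with the following property. Suppose that $\alpha$ is constant and positive near $t$, that $H/t+t^{-1/2}\le\kappa_0\ell$, and that $|\Gamma''|\le\kappa_0\ell^2\Gamma'$ at $t$. Then $\Gamma'''\ge\kappa_0\ell^4\Gamma'$.*

*Proof.* We first show that $g=\rho_t/\rho^0_t$ satisfies

$$
0\le\partial_x\ln g\le H/t .\tag{21}
$$

By approximation it suffices to treat a step function $\alpha$. The functions $r=\rho e^{-\alpha\Phi}$ and $r^0=\rho^0e^{-\alpha\Phi}$ solve the heat equation between jumps. At a jump they are multiplied by the same factor, so $g$ is unchanged. Before the first positive jump, $g\propto e^{Hx/t}$.

Over a heat step of length $\tau$ we have $g_{t+\tau}(x)=\int g_t\,d\pi_x$, where $\pi_x(dy)\propto r_t^0(y)\varphi_\tau(x-y)\,dy$. These laws increase stochastically with $x$, so $g_{t+\tau}$ is nondecreasing. For $d>0$, shift $\pi_{x+d}$ to the left by $dt/(t+\tau)$. Because $-(\ln r^0_t)''\ge1/t$, the shifted law has a nonincreasing likelihood ratio with respect to $\pi_x$. Therefore $g_{t+\tau}(x+d)\le e^{Hd/(t+\tau)}g_{t+\tau}(x)$, which proves Eq. (21).

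The same construction gives the bridge representation

$$
r^0_t(x)\propto\varphi_t(x)\,\mathbb E\exp\Big[-\int_{[0,t]}\Phi(t',W^{\rm br}_{t'}+xt'/t)\,d\alpha(t')\Big].
$$

Since $|B|\le1$, it follows that $v\le x/t+\alpha$ for $x\ge0$.

Now measure $x$ in units of $1/\ell$, and $C,z,\alpha$ in units of $\ell$. Then $0\le j\le1$, $0\le z\le x$ and $\alpha\le1$. The quantity $-\partial_x\ln\omega=v+4z-\alpha B$ lies between $3z$ and $5x+1$. By Eqs. (5) and (6),

$$
ce^{-3x^2}\le\omega(x)\le Ke^{-2x},\tag{22}
$$

with absolute constants.

By Eq. (4), $\Gamma''/\Gamma'$ and $\Gamma'''/\Gamma'$ are averages, with weight $\rho C^2$, of even functions bounded by $K(1+x^4)$. Equations (21) and (22) show that setting $H=0$ changes each of them by $O(\kappa_0)$. In particular, $\langle\psi\rangle=O(\kappa_0)$.

Integration by parts gives $\langle z_x\rangle\ge3\langle z^2\rangle$. For small $\kappa_0$ we get

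$$
\langle j\rangle\ge\langle z^2\rangle+\tfrac12\langle\psi\rangle\ge c .
$$

Since $j\le1$, Eq. (22) implies $\int_{1/K}^Kj\,dx\ge c$ for a large absolute $K$. As $e_x=2zj\ge0$, the function $e$ rises by at least $c$ across this interval. The lower bound in Eq. (22) then gives $\operatorname{Var}e\ge c$.

Finally, $\psi-4e=-6\alpha C$ is nondecreasing, so $\operatorname{Cov}(\psi,e)\ge4\operatorname{Var}e$. Equation (20) yields $\Gamma'''/\Gamma'\ge c-O(\kappa_0)$, and we choose $\kappa_0$ small. ∎

**Proposition 4.** *If $m<1$, the support of $\mu$ is $\{t_0\}\cup[t_1,t_2]$ with $t_1\le t_2<L$. If $R(t)\ge1$ at some $t\ge t_1$, then $m\lesssim e^{-cD}$.*

*Proof.* Let $t\ge t_1$ and $R(t)\ge1$. Equations (10) and (13) give

$$
\ell(t)\sqrt L\gtrsim e^{cD}.\tag{23}
$$

Since $\ell\le1$ and $m=\sqrt{D/L}$, the second claim follows.

Suppose the support has a gap with both endpoints in $[t_1,L)$. At the endpoints $R\le1$, and across the gap $\int(R-1)q'\,dt=0$. So $R$ has an interior maximum at which $R\ge1$. At that point

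$$
\Gamma''/\Gamma'=-\theta/t,\qquad\Gamma'''/\Gamma'\le\theta(\theta+1)/t^2\le2/t^2 .
$$

But $H=m(t_0+t_*)\le2mL$, so Eq. (23) gives

$$
\frac{H/t+t^{-1/2}}{\ell}\lesssim\sqrt D\,e^{-cD}=o(1).
$$

Lemma 3 applies and gives $\Gamma'''/\Gamma'\ge\kappa_0\ell^4>2/t^2$, a contradiction. ∎

## 3 Transition lines

Only three shapes of the support remain. We now show that they occur in order, each on a single temperature interval. Write $q_i=q(t_i)$ and

$$
\gamma=m\beta,\qquad x=mX_{t_0}=\gamma\big(h+\sqrt{\lambda(q_0)}Z\big),\qquad\Delta=m^2(t_1-t_0)=\gamma^2[\lambda(q_1)-\lambda(q_0)].
$$

Then $D=p\gamma^2/2$, and $x$ is the RS variable of Sec. 2.1 at inverse temperature $\gamma$. If $m=1$ and there is a second contact, $t_1$ now denotes such a contact.

### 3.1 Discontinuous transition line

Let $\beta_c$ be the infimum of the $\beta$ at which $G$ has a second contact. It is positive by Lemma 1. It is finite because $D\lesssim p$ excludes $m=1$ at large $\beta$. By continuity $\mu$ is RS for $\beta\le\beta_c$. A second contact exists at $\beta_c$ itself, since Proposition 2 keeps such contacts away from $t_0$.

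**Lemma 5.** *If there is a second contact, then $|Q(\gamma,q_0)|+|\Sigma(\gamma,q_0)|\lesssim e^{-cD}/p$.*

*Proof.* Normalize $u=e^{m\Phi(t_1,\cdot)}$ so that $u(X)e^{-m|X|}\to1$ at infinity, and put $k(y)=2\cosh y-u(y/m)$. From $\tanh mX\le B\le1$ for $X\ge0$ we get $0\le k\le e^{-|y|}$ and $|k'|\lesssim e^{-|y|}$.

For $t_0\le t\le t_1$, the function $e^{m\Phi(t,y/m)}$ is proportional to $(1-\vartheta_t(y))\cosh y$, where

$$
\vartheta_t=e^{-\Delta_t/2}\,\frac{\varphi_{\Delta_t}*k}{2\cosh},\qquad\Delta_t=m^2(t_1-t).\tag{24}
$$

In particular $0\le\vartheta_t\le e^{-\Delta_t/2}/2$. Hence $B(t,y/m)=\tanh y+O(|\vartheta_t'|)$. Equation (11) gives $\rho_t=\bar\rho_t\,(1-\vartheta_t)[1+O(e^{-\Delta/2})]$.

Let $\bar\vartheta_t$ be defined by Eq. (24) with $k$ replaced by $e^{-|y|}$. Then $\vartheta_t+|\vartheta_t'|\lesssim\bar\vartheta_t$, and $\bar\vartheta_t(m\bar X_t)$ is a martingale. Its mean is $O(e^{-cD}/p)$, by the bounds on $\bar\rho_{t_1}$ and Eq. (10).

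Put $\bar Y(t)=\mathbb E\operatorname{sech}^2m\bar X_t$, so that $\bar Y\lesssim Y_*\lesssim D/p$. We conclude that

$$
|Y-\bar Y|\lesssim e^{-cD}/p\qquad\text{on }[t_0,t_1].
$$

At $t_0$ this is the bound on $Q$.

Itô's formula gives $\frac d{dt}\mathbb E\,s(m\bar X_t)=-m^2\bar Y/2$. Therefore

$$
\Sigma(\gamma,q_0)=\mathbb E\,s(m\bar X_L)+\frac{m^2}2\int_{t_0}^L(\bar Y-1+q)\,dt .
$$

On $[t_0,t_1]$ we may replace $\bar Y$ by $Y$, and the integral then equals $G(t_1)-G(t_0)=0$. The integral over $[t_1,L]$ and the first term are $O(e^{-cD}/p)$ by Eq. (10), since $s(y)\lesssim(1+|y|)e^{-2|y|}$. ∎

Uniqueness of the transitions requires derivatives of these errors. We need them only for two-atom measures.

For such a measure, $k$ equals $k_m(y)=2\cosh y-(2\cosh(y/m))^m$. Put $\vartheta=\vartheta_{t_0}$ and $\chi=\ln(1-\vartheta)$. The Parisi functional becomes

$$
\mathcal P=\frac1m\Big[\mathbb E\ln2\cosh x+\frac{\gamma^2}4w(q_0)+\mathbb E\chi(x)\Big]+\frac{1-m}4\beta^2w(q_1),
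$$

which is the 1 RSB expression of [4]. At fixed $\beta$ we have $\partial_m\mathcal P=\frac12[G(t_0)-G(t_1)]$. Regarding $\gamma,q_0,q_1,m$ as independent variables, we find

$$
q_0-\Gamma(t_0)=Q-E_1,\qquad\frac{m^2}2[G(t_1)-G(t_0)]=\Sigma-E_2,\qquad Y(t_1)=E_3,\tag{25}
$$

where

$$
E_1=\mathbb E[2\chi'\tanh x+\chi'^2],\qquad E_2=(\gamma\partial_\gamma+m\partial_m-1)\mathbb E\chi-\tfrac14\gamma^2w(q_1),
$$

$$
E_3=e^{-\Delta/2}\,\mathbb E\frac{(\varphi_\Delta*\tilde k_m)(x)}{2(1-\vartheta)\cosh x},\qquad\tilde k_m(y)=\Big(2\cosh\frac ym\Big)^m\operatorname{sech}^2\frac ym .
$$

These formulas include $m=1$.

Set $\xi=(\ln\gamma,pq_0)$ and $F(\xi)=(pQ,p\Sigma)$. Let $\xi_c$ and $D_c$ be the values of $\xi$ and $D$ at $\beta_c$. For a sufficiently small $c_1>0$, consider the box

$$
|\xi-\xi_c|\le e^{-c_1D_c},\qquad q_0\ge0,\qquad0\le p(1-q_1)\le e^{-c_1D_c},\qquad0<m\le1 .
$$

Let $\epsilon_p$ stand for any quantity bounded by $D_c^Ke^{-c_1D_c}$. Since $D_c\gtrsim\ln p$, we have $\epsilon_p=O(p^{-c})$.

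**Lemma 6.** *In the box, $F'(\xi)=F'(\xi_c)+\epsilon_p$. The matrix $F'(\xi_c)$ and its inverse are $O(D_c^K)$. The first derivatives of $pE_1,pE_2,pE_3$ with respect to $\xi$, $pq_1$ and $\ln m$ are $\epsilon_p$.*

*Proof.* The mean and variance of $x$ are $O(D)$, and so is $\Delta$. The same holds for their first two derivatives in $\xi$ and $pq_1$. Moreover,

$$
\mathbb E(1+x^2)e^{-2|x|}\lesssim D^2Y_*\lesssim D^3/p .
$$

Hence the first two derivatives of $F$ are $O(D^K)$.

At $\xi_c$ we have $R_0=R(t_0)\le1-c$, and $w(q_c)\gtrsim1$ by Lemma 1. Equation (9) gives

$$
\det F'(\xi_c)\gtrsim D_c\,Q_q,\qquad Q_q\gtrsim1 .\tag{26}
$$

This proves the statements about $F$.

The claim for the term $\gamma^2w(q_1)$ is immediate. Every other term in the $E_i$ and their derivatives contains $k_m$, $\tilde k_m$, or a derivative of one of them in $\ln m$. We use at most two such derivatives, and they are all $O((1+y^2)e^{-|y|})$.

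Derivatives in the mean and variance of $x$ are derivatives in $x$. We let these, and derivatives in $\Delta$, act on the kernel $\varphi_\Delta$ and the other explicit factors. Since $\Delta\ge1$ and $\vartheta\le1/2$, they produce only polynomial factors. Using $\operatorname{sech}x\le2e^{-x}$, each term is bounded by

$$
D^Ke^{-\Delta/2}\,\mathbb E\int(1+|x|+|y|)^Ke^{-x}\varphi_\Delta(x-y)e^{-|y|}\,dy .
$$

Carry out the Gaussian integral over $x$. The remaining integrand is at most

$$
D^KY_*\varphi(\zeta(t_1))\,(1+|y|)^Ke^{-\eta|y|},
$$

because $|t_*|\le(1-\eta)t_1$. The factor $Y_*\varphi(\zeta(t_1))$ changes only by $1+o(1)$ over the box. By Eq. (10) at $\beta_c$, it is $O(e^{-cD_c}/p)$. ∎

The point $\xi(\beta)$ moves continuously with $\beta$. Take $\beta>\beta_c$ such that $\xi$ has stayed in the box, and suppose that $\mu$ is RS at $\beta$.

Then $Q=0$ at both $\xi$ and $\xi_c$. Eliminating $q_0$ with Lemma 6 and Eq. (26) gives

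$$
|\xi-\xi_c|\lesssim D_c^K\ln(\beta/\beta_c),\qquad p\Sigma(\xi)-p\Sigma(\xi_c)\le-cD_c\ln(\beta/\beta_c).
$$

Keep $m=1$, and keep $q_1$ at the value of a second contact at $\beta_c$. Then $pE_2$ changes by only $\epsilon_p\ln(\beta/\beta_c)$. Equation (25) gives $G(t_1)<G(t_0)$, contradicting optimality.

So $m<1$ at $\beta$. Lemmas 5 and 6 now give

$$
|\xi-\xi_c|\lesssim D_c^Ke^{-cD_c}.\tag{27}
$$

For $c_1<c$ this lies strictly inside the box, so $\xi$ never leaves it.

Thus $\mu$ is RS exactly for $\beta\le\beta_c$, and Eq. (27) holds for all $\beta>\beta_c$. Together with Lemmas 1 and 5 and Proposition 2, this proves part (ii) of the theorem. The transition is discontinuous: $m\to1$ as $T\uparrow T_c$, while $q_1-q_0$ stays bounded away from zero.

### 3.2 Continuous transition line

Let $I$ be the set of $\beta>\beta_c$ at which $\mu$ has exactly two atoms. It is closed in $(\beta_c,\infty)$.

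If $t_1<t_2$, then $R=1$ on $[t_1,t_2]$, and Proposition 4 forces $m$ to be small. So $I$ contains an interval just above $\beta_c$.

A boundary point of $I$ in $(\beta_c,\infty)$ is a limit of measures with $R=1$ on their upper interval. Since $m<1$ there, these intervals contain points tending to $t_1$. Hence $R(t_1)=1$ at every such boundary point.

For a two-atom measure, Eq. (11) gives $R(t_1)=\Xi/m$, with

$$
\Xi=\frac{p(p-1)}4\gamma^2q_1^{p-2}e^{-\Delta/2}\,\mathbb E\left[\frac{\operatorname{sech}x}{1-\vartheta(x)}\int\varphi_\Delta(x-my)(2\cosh y)^m\operatorname{sech}^4y\,dy\right].\tag{28}
$$

For fixed $p$, $\Xi$ stays bounded away from zero as $m\to0$, and $m\to0$ as $\beta\to\infty$. So $R(t_1)\le1$ fails at large $\beta$. The set $I$ is therefore bounded and has a boundary point above $\beta_c$.

It remains to show that this point is unique. By Proposition 4, $R(t_1)=1$ implies $m=\epsilon_p$.

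For such $m$, consider the normalized positive weight in Eq. (28). It has exponential tails in $y$, and Gaussian tails in $x$ beyond $|x|=KD$. Consequently the derivatives of $\ln\Xi$ in $\xi$ and $pq_1$ are $O(D^K)$, and its derivative in $\ln m$ is $\epsilon_p$.

Take two boundary points. Both lie in the box and solve

$$
F(\xi)=(pE_1,pE_2),\qquad p(1-q_1)=pE_3 .
$$

Subtracting the two systems and using Lemma 6, their differences satisfy

$$
|\delta\xi|+p|\delta q_1|\le\epsilon_p|\delta\ln m| .
$$

Both also satisfy $m=\Xi$, so

$$
|\delta\ln m|=|\delta\ln\Xi|\le\epsilon_p|\delta\ln m| .
$$

The two points therefore have the same $m$ and $\gamma$, and so the same $\beta=\gamma/m$.

Thus $I=(\beta_c,\beta_G]$ for a single $\beta_G$. With Proposition 4 this proves part (i).

In Eq. (28) we may now replace $(\gamma,q_0,q_1,m,\vartheta)$ by $(\beta_c,q_c,1,0,0)$, at relative cost $\epsilon_p$. Since $\int\operatorname{sech}^4y\,dy=4/3$ and $T_G=m/\gamma=\Xi/\gamma$, we obtain Eq. (2). This completes the proof of the theorem.

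### 3.3 Analysis of the results

We evaluate the two lines in two regimes. All estimates below are applied at $\beta_c$, where $m=1$ and $D=L$, and constants may depend on the fixed parameter of the regime.

**Fixed field.** The bound $D\lesssim p$ gives $\beta_c\lesssim1$, so $t_*\lesssim1$ and $Y_*\gtrsim1$. Proposition 2 and Eq. (16) then give $D\asymp p$ and $1-q_c\gtrsim1$.

Hence $\lambda(q_c)$ and $1-w(q_c)$ are exponentially small in $p$. Lemma 5 gives $\beta_c=\beta_\infty+O(e^{-cp})$, where $\beta_\infty$ solves the random energy model equation $s(\beta_\infty h)=\beta_\infty^2/4$. Equation (2) becomes

$$
T_G=[1+o(1)]\,\frac{p^{3/2}\,e^{-p\beta_\infty^2/4}}{3\sqrt\pi\,\cosh\beta_\infty h}.\tag{29}
$$

At $h=0$, the case analyzed with replicas in [3], this is $p^{3/2}2^{-p}/(3\sqrt\pi)$. Since $\beta_\infty$ decreases with $h$, a field raises the Gardner temperature by a factor exponential in $p$.

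**Strong field.** Let $h^2=\kappa\,p\ln p$ with $0<\kappa<1$ fixed. Put $\sigma=t_0/L=q_c^{p-1}$ and $\sigma_*=t_*/L$. The relation $H=t_0+t_*$ reads

$$
L(\sigma+\sigma_*)^2=2\kappa\ln p .
$$

Equation (17) gives $Y_*\gtrsim1/p$, so $t_*\lesssim\ln p$. With Proposition 2, it follows that $L$, $t_*$ and $t_*-t_0$ are all of order $\ln p$. Equations (12), (16) and (18) then give $Y(t_0)\asymp Y_*\asymp1/p$. Therefore $\sigma\gtrsim1$ and $2\sigma_*L=\ln p+O(1)$.

By Eqs. (12) and (15), for each fixed $\delta>0$,

$$
pY(t)=\ln(1/\sigma)+o(1)\quad(t_0\le t\le t_*-\delta L),\qquad pY(t)=o(1)\quad(t\ge t_*+\delta L).
$$

The equality in Eq. (18) becomes $(\sigma_*-\sigma)\ln(1/\sigma)=\int_\sigma^1\ln(1/r)\,dr+o(1)$. Every limit of $(\sigma,\sigma_*)$ thus satisfies

$$
\sigma_*=\frac{1-\sigma}{\ln(1/\sigma)},\qquad\kappa=\frac{(\sigma+\sigma_*)^2}{4\sigma_*}.\tag{30}
$$

Here $\sigma_*\ge\sigma$ and $\sigma_*$ increases with $\sigma$. So $\kappa$ increases from $0$ to $1$ as $\sigma$ does, and the solution is unique.

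In Eq. (2), the factor $e^{-\Delta_c/2}\mathbb E[\cdots]$ equals $\bar\rho_L(0)\asymp Y_*\varphi(\zeta(L))/\sqrt L$. We conclude that

$$
T_c=[1+o(1)]\sqrt{\frac{\sigma_*\,p}{\ln p}},\qquad\frac{T_G}{T_c}=p^{-(1-\sigma_*)^2/(4\sigma_*)+o(1)} .\tag{31}
$$

For small $\kappa$ we have $\sigma_*\simeq4\kappa$, and Eq. (31) matches the strong-field behavior of the random energy model. For larger $\kappa$ the two differ at leading order. As $\kappa\to1$, both the limiting jump $1-\sigma$ of $q^{p-1}$ and the exponent of $T_G/T_c$ tend to zero. This is consistent with the tricritical field of order $\sqrt{p\ln p}$ found in [4].

## 4 Conclusion

For large $p$ and $h^2\le(1-\varepsilon)p\ln p$, the picture proposed in [4] is correct. The 1 RSB solution is exact from the discontinuous line down to the temperature (2), where its replicon condition becomes marginal. Below that temperature the upper overlap spreads into an interval, while the lower overlap stays isolated. The lower overlap and the ratio $m/T$ remain at their values at $T_c$, up to the errors in part (ii) of the theorem.

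Two regions are not covered. We have not computed $p_0$, so the theorem makes no claim for a given small $p$, such as $p=3$. It also excludes fields with $h^2\ge[1-o(1)]p\ln p$. Near that threshold the separation of scales in Eq. (23) is no longer guaranteed, and a different estimate would have to replace Lemma 3.
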